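\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title[Exponential ordering and the backwards two-body problem]
{The exponential ordering and Driver's backwards two-body problem: existence and uniqueness for all data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Two like charges of equal mass which move symmetrically on a line, each in the retarded field of the other, obey an equation with an unbounded state-dependent delay. Driver's backwards problem of 1969 asks whether the position and the velocity at one instant determine the solution. The published uniqueness theorems require the interaction to be weak. We prove existence and uniqueness for all data, by showing that the equation is monotone for an exponential ordering once the rapidity is taken as the independent variable. It follows that its entire solutions are those of a second order ordinary differential equation. We also classify all collinear motions of the two charges, symmetric or not, and show that the motion of approaching charges is determined by their positions and velocities on one light ray.
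\end{abstract}
\keywords{Exponential ordering, state-dependent delay, special solutions, two-body problem of electrodynamics, backwards uniqueness}
\subjclass[2020]{34K43, 37C65, 34K19, 78A35}
\maketitle

\section{Introduction}\label{sec-intro}
The two-body problem of classical electrodynamics is one of the origins of the theory of functional differential equations with state-dependent delay (see Hartung et al.~\cite{hkww}). In the model of Synge~\cite{synge}, each point charge moves in the retarded Li\'enard--Wiechert field of the other, and radiation reaction is neglected. Consider two like charges of equal mass on a line, at the points $x_1(t)>-x_2(t)$. In suitable units, with the speed of light equal to~$1$, the equations of motion are
\begin{equation}\label{synge}
\frac{\ddot x_i(t)}{(1-\dot x_i(t)^2)^{3/2}}=\frac{1}{r_i^2}\,\frac{1-\dot x_j(t-r_i)}{1+\dot x_j(t-r_i)}\,,\qquad r_i=x_i(t)+x_j(t-r_i)\,,
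\end{equation}
where $\{i,j\}=\{1,2\}$ and $r_i=r_i(t)$. Driver~\cite{driv63} showed that, as is usual for delay equations, a piece of past history determines the future.\smallskip

In mechanics, however, one prescribes positions and velocities at a single instant and requires the equations to hold at all earlier times. Driver~\cite{driv69} called this the \emph{backwards problem}, and studied it for symmetric motions, $x_1=x_2=x$. It consists in solving
\begin{equation}\label{driver}
\frac{\ddot x(t)}{(1-\dot x(t)^2)^{3/2}}=\frac{1}{r^2}\,\frac{1-\dot x(t-r)}{1+\dot x(t-r)}\,,\qquad r=x(t)+x(t-r)\,,
\end{equation}
for $t\le 0$, given only $x(0)=x_0>0$ and $\dot x(0)=v_0\in(-1,1)$. He pointed out that problems of this type may have infinitely many solutions even for very simple delay equations, and he proved uniqueness for special data with $x_0$ large. Zhdanov~\cite{zhda} and Hsing~\cite{hsing} obtained further uniqueness theorems, again under restrictions which keep the interaction weak. Existence is better understood. Deckert and Hinrichs~\cite[Theorem~1.2]{dehi} prove that \eqref{synge} has a solution for arbitrary instantaneous data (see also Travis~\cite{travis}), by a degree argument which gives no uniqueness. To our knowledge, uniqueness for \eqref{driver} with general data has remained open.\smallskip

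The main result of this paper, Theorem~\ref{th:main}, is that \emph{the backwards problem for \eqref{driver} has exactly one solution for every $x_0>0$ and every $v_0\in(-1,1)$}. Nothing is assumed about the behaviour of the solutions in the remote past.\smallskip

The method is related to the theory of monotone semiflows. The exponential ordering of Smith and Thieme~\cite{smth90,smth91} compares two functions together with their derivatives, and it is preserved by many equations which do not preserve the pointwise order. Novo et al.~\cite{nosv} developed this theory for non-autonomous equations, and showed that its range of application grows if a suitable change of variables is made first. They also used this device to improve the conditions of Pituk~\cite{pitu} for the existence of \emph{special solutions}, that is, entire solutions determined by data at one instant, a notion which goes back to Ryabov (see Driver~\cite{driv76}). We take from~\cite{nosv} the link between this ordering and special solutions, and our change of variables plays a role similar to theirs. The results of these papers require a small constant delay and do not apply to \eqref{driver}, so we prove all that we need.\smallskip

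In the first part of the paper we use the rapidity $\theta=\artanh\dot x$ as the independent variable and $1/r$ as the unknown. Equation \eqref{driver} becomes a scalar non-autonomous equation of first order, whose delay is defined by an integral condition. The main point is that this equation is monotone for an exponential ordering without any smallness condition. Hence its entire solutions form a totally ordered family, and their curves in the $(x,\dot x)$-plane never meet. The ordering also lets the present value of the difference of two solutions control its history, which gives Lipschitz estimates in both directions.\smallskip

In the second part we solve the backwards problem and draw some consequences. The entire solutions of \eqref{driver} are exactly those of an ordinary differential equation with a locally Lipschitz force, which decreases with the distance. Every forward solution is asymptotic to exactly one of them. Moreover, every entire solution of \eqref{synge} is symmetric in a suitable inertial frame. From this we get a uniqueness theorem for \eqref{synge} with neither symmetry nor smallness assumptions, for approaching charges whose data are given on a light ray.\smallskip

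Section~\ref{sec-preli} contains the change of variables and the construction of the solution with a given incoming velocity. The comparison theorem and the Lipschitz estimates are proved in Section~\ref{sec-order}. They are applied to the backwards problem in Section~\ref{sec-back}.

\section{Preliminaries on the retarded equations and solutions with a given incoming velocity}\label{sec-preli}
\begin{definition}\label{def:sol}
Let $J$ be an interval which is unbounded from below. A \emph{solution} of \eqref{synge} on $J$ is a pair $x_1,x_2\in C^2(J)$ with $x_1+x_2>0$ and $|\dot x_1|,|\dot x_2|<1$, such that for each $t\in J$ there are $r_1(t),r_2(t)>0$ satisfying \eqref{synge}. A \emph{solution} of \eqref{driver} is a function $x$ such that $(x,x)$ solves \eqref{synge}. A solution is \emph{entire} if $J=\R$.
\end{definition}
The retarded time $s=t-r_i(t)$ is a root of $s+x_j(s)=t-x_i(t)$. Both sides have positive derivatives, so this root is unique and is a $C^2$ function of $t$ with positive derivative. The same equation can be written as
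\begin{equation}\label{distance}
x_1(t)+x_2(t)=\int_{t-r_i(t)}^t(1+\dot x_j(s))\,ds\,.
\end{equation}
We introduce the rapidity, the retarded rapidity and two auxiliary functions:
\[
\theta_i=\artanh\dot x_i\,,\quad \sigma_i(t)=\theta_j(t-r_i(t))\,,\quad R_i=r_i^2e^{2\sigma_i},\quad P_i=e^{-\theta_i}+\frac{2}{r_i}\,.
\]
Then \eqref{synge} gives
\begin{equation}\label{rapidity}
\dot\theta_i\cosh\theta_i=\frac1{R_i}\,,\qquad
\dot r_i=\frac{\tanh\theta_i+\tanh\sigma_i}{1+\tanh\sigma_i}=\frac{e^{\theta_i}-e^{-\theta_i-2\sigma_i}}{2\cosh\theta_i}\,.
\end{equation}
In particular, $\theta_i$ and $\sigma_i$ are strictly increasing, and
\begin{equation}\label{energy}
\dot P_i=-e^{\theta_i+2\sigma_i}\,\dot\theta_i\,.
\end{equation}
The next result is essentially known. Forward continuation is due to Driver~\cite{driv63}, and \eqref{energy} is a light-cone form of the energy estimates used in~\cite{dehi}.
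\begin{prop}\label{prop:global}
Every solution of \eqref{synge} extends in a unique way to an entire solution. For an entire solution, $\theta_i$ is a $C^1$ diffeomorphism of $\R$ onto a bounded interval $(-\alpha_i,\beta_i)$, and $r_i(t)\to\infty$ as $t\to\pm\infty$.
\end{prop}
\begin{proof}
Fix $t_0\in J$. By \eqref{energy}, the function
\[
e^{-\theta_i(t)}+\frac{2}{r_i(t)}+e^{\theta_i(t)+2\sigma_i(t_0)}
\]
has derivative $e^{\theta_i}(e^{2\sigma_i(t_0)}-e^{2\sigma_i})\,\dot\theta_i$, so it attains its maximum at $t_0$. Hence $\theta_i$ and $1/r_i$ are bounded on $J$ for $i=1,2$, and by \eqref{distance} $x_1+x_2$ is bounded away from~$0$.

If $J=(-\infty,t_1)$ with $t_1<\infty$, then $x_i$, $\theta_i$, $\sigma_i$ and $t-r_i$ have finite limits at $t_1$, and these bounds show that the solution extends to $(-\infty,t_1]$. If $J=(-\infty,t_1]$, then for $(t,\xi)$ near $(t_1,x_i(t_1))$ the root $s(t,\xi)$ of $s+x_j(s)=t-\xi$ is a known $C^2$ function with values less than $t_1$. Thus, for a short time after $t_1$, \eqref{synge} is a pair of ordinary differential equations with $C^1$ right-hand sides, and there is a unique local continuation. This proves the first assertion.

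On $\R$, the functions $\theta_i$ and $P_i$ are monotone and bounded, so $1/r_i$ has limits at $\pm\infty$. If one of them were positive, \eqref{rapidity} would bound $\dot\theta_i$ from below by a positive constant on a half-line, which is impossible.
\end{proof}
By uniqueness, the extension of a symmetric solution is symmetric. Unless otherwise stated, solutions will be entire from now on.

Let $T_i\colon(-\alpha_i,\beta_i)\to\R$ be the inverse of $\theta_i$, and put $X_i=x_i\circ T_i$. We also regard $r_i$, $\sigma_i$, $R_i$ and $P_i$ as functions of $\theta\in(-\alpha_i,\beta_i)$, keeping their names, and a prime denotes $d/d\theta$. By \eqref{rapidity}, \eqref{energy} and Proposition~\ref{prop:global},
\begin{gather}
T_i'=R_i\cosh\theta\,,\qquad X_i'=R_i\sinh\theta\,,\label{TX}\\
\frac{2}{r_i(\theta)}=\int_{-\alpha_i}^{\theta}\big(e^{-s}-e^{s+2\sigma_i(s)}\big)\,ds\,.\label{r}
\end{gather}
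Since $s+\sigma_i(s)>-\alpha_1-\alpha_2$ and the integral is positive, $\alpha_1+\alpha_2>0$.

For a solution of \eqref{driver} we drop the indices, and call $\alpha>0$ and $\beta$ its \emph{incoming} and \emph{outgoing rapidities}. In this case $-\alpha<\sigma(\theta)<\theta$ and $r(\theta)=T(\theta)-T(\sigma(\theta))$. Together with \eqref{distance} and \eqref{TX}, this yields
\begin{align}
r(\theta)&=\int_{\sigma(\theta)}^{\theta}R(s)\cosh s\,ds\,,\label{threshold}\\
2X(\theta)&=\int_{\sigma(\theta)}^{\theta}R(s)\,e^s\,ds\,.\label{position}
\end{align}
Relations \eqref{r} and \eqref{threshold} form a closed system for $r$ and $\sigma$. The first gives $r'=R\,(e^\theta-e^{-\theta-2\sigma})/2$, and on inserting this in the derivative of the second we get
\begin{equation}\label{sigmaprime}
R(\sigma(\theta))\,e^{\sigma(\theta)}\,\sigma'(\theta)=R(\theta)\,e^{-\theta}.
\end{equation}
\begin{lemma}\label{lem:apriori}
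Every solution of \eqref{driver} has the following properties.
\begin{itemize}
\item[\rm(i)] $0<\beta<3\alpha$ and $e^{3\beta}>3(e^\alpha-1)$.
\item[\rm(ii)] If $\alpha\le A$, there is an $M\ge1$, depending only on $A$, such that for $\theta\in(-\alpha,\beta)$ and $s\in[\sigma(\theta),\theta]$,
\[
X(\theta)\le r(\theta)\le MX(\theta)\,,\quad \frac{r(\theta)}{M}\le r(s)\le M\,r(\theta)\,,\quad \theta-\sigma(\theta)\le\frac{M}{r(\theta)}\,.
\]
\end{itemize}
\end{lemma}
\begin{proof}
(i) The integral in \eqref{r} tends to $0$ as $\theta\uparrow\beta$, and its integrand is positive for $s\le0$. Hence $\beta>0$ and $e^\alpha-e^{-\beta}=\int_{-\alpha}^\beta e^{s+2\sigma(s)}ds$. Since $-\alpha<\sigma(s)<s$, this integral lies strictly between $e^{\beta-3\alpha}(e^\alpha-e^{-\beta})$ and $e^{3\beta}/3$, which gives the other two inequalities.

(ii) By (i), $|\dot x|\le V:=\tanh 3A$. For $u\in[t-r(t),t]$ we compare $x(u)$ with $x(t)$ and with $x(t-r(t))$, whose sum is $r(t)$, and obtain
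\[
(1-V)\,r(t)\le 2x(u)\le(1+V)\,r(t)\,.
\]
The case $u=t$ gives the first pair of inequalities. Applying that pair at time $u$ gives the second. Then \eqref{threshold} shows that $r(\theta)\ge M^{-2}e^{-2A}\,r(\theta)^2\,(\theta-\sigma(\theta))$, and the last inequality follows after enlarging $M$.
\end{proof}
In the remote past the interaction is weak at every energy, and a contraction argument is available there. Fix $\alpha>0$ and $0<\ep\le\alpha/2$, and put $I_\ep=(-\alpha,-\alpha+\ep]$. Let $\mathcal S_\ep$ be the set of continuous maps $\sigma\colon I_\ep\to\R$ with $-\alpha\le\sigma(\theta)\le\theta$, which is complete for the uniform distance. For $\sigma\in\mathcal S_\ep$, define $r$ by \eqref{r} and put $R=r^2e^{2\sigma}$. The integrand in \eqref{r} lies between $e^{\alpha/2}-e^{-3\alpha/2}$ and $e^\alpha$. Hence, with $h=\theta+\alpha$,
\begin{equation}\label{sizes}
C^{-1}\le h\,r(\theta)\le C\,,\qquad C^{-1}\le h^2R(\theta)\le C\,,\qquad -h^2r'(\theta)\ge C^{-1}.
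\end{equation}
Here and in the next proof, $C$ denotes positive constants which depend only on $\alpha$. If $\sigma,\wt\sigma\in\mathcal S_\ep$ are at distance $D$, then \eqref{r} gives $|1/r-1/\wt r|\le ChD$, and therefore
\begin{equation}\label{relative}
|r-\wt r|\le CD\,r\,,\qquad |R-\wt R|\le CD\,R\qquad\text{on } I_\ep\,.
\end{equation}
\begin{prop}\label{prop:incoming}
For each $\alpha>0$, equation \eqref{driver} has a solution with incoming rapidity $\alpha$, and it is unique up to a translation in time.
\end{prop}
\begin{proof}
Let $\sigma\in\mathcal S_\ep$ and $\theta\in I_\ep$. By \eqref{sizes}, $R$ is not integrable at $-\alpha$, so there is a unique $a\in(-\alpha,\theta)$ with $\int_a^\theta R(s)\cosh s\,ds=r(\theta)$. We write $a=(\mathcal T\sigma)(\theta)$. The function $\mathcal T\sigma$ is $C^1$ by the implicit function theorem, and it belongs to $\mathcal S_\ep$.

Take $\wt\sigma\in\mathcal S_\ep$ at distance $D$ from $\sigma$, and put $\wt a=(\mathcal T\wt\sigma)(\theta)$. We may assume that $\wt a\le a$. By \eqref{sizes} and \eqref{relative},
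\begin{align*}
\frac{a-\wt a}{Ch^2}\le\int_{\wt a}^{a}\wt R\cosh s\,ds
&=\wt r(\theta)-r(\theta)+\int_a^\theta(R-\wt R)\cosh s\,ds\\
&\le CD\,r(\theta)\le\frac{CD}{h}\,.
\end{align*}
Thus $|a-\wt a|\le C\ep D$. For small $\ep$, $\mathcal T$ is a contraction and has a unique fixed point~$\sigma$.

This fixed point satisfies \eqref{r} and \eqref{threshold}, and hence \eqref{sigmaprime}. Let $T$ be a primitive of $R\cosh\theta$, so that $T(\theta)\to-\infty$ as $\theta\downarrow-\alpha$, and define $X>0$ by \eqref{position}. From \eqref{sigmaprime} we get $X'=R\sinh\theta$. Writing $e^s=\cosh s+\sinh s$ in \eqref{position}, we find $2X(\theta)=r(\theta)+X(\theta)-X(\sigma(\theta))$. Therefore
\[
r(\theta)=X(\theta)+X(\sigma(\theta))=T(\theta)-T(\sigma(\theta))\,.
\]
The function $x=X\circ T^{-1}$ has $\dot x=\tanh\theta$ and $\dot\theta\cosh\theta=1/R$, so it solves \eqref{driver} on a half-line. It extends to $\R$ by Proposition~\ref{prop:global}.

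Conversely, for any solution with incoming rapidity $\alpha$, the restriction of $\sigma$ to $I_\ep$ is a fixed point of $\mathcal T$. This determines $X$ on $I_\ep$, and $T$ up to a constant. Proposition~\ref{prop:global} then determines the rest of the solution.
\end{proof}
Consequently $X$, $r$, $\sigma$, $R$ and $\beta$ depend only on $\alpha$. When necessary we write $X_\alpha$, $r_\alpha$, $\sigma_\alpha$, $R_\alpha$ and $\beta(\alpha)$.

\section{Monotonicity for the exponential ordering}\label{sec-order}
Given $B\in\R$ and two $C^1$ functions on an interval, the exponential ordering of~\cite{smth90,smth91} is defined by
\[
\phi\le_B\psi\quad\Longleftrightarrow\quad \psi-\phi\ge0\ \text{ and }\ (\psi-\phi)'\ge B\,(\psi-\phi)\,.
\]
We apply it with $B=0$ to $y=1/r$, as a function of the rapidity. This function solves the non-autonomous equation $2y'(\theta)=e^{-\theta}-e^{\theta+2\sigma(\theta)}$, in which $\sigma(\theta)$ is determined by the history of $y$ through \eqref{threshold}.

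Throughout this section $x$ and $\wt x$ are two solutions of \eqref{driver}, and a tilde marks the objects which belong to $\wt x$. On the common range of rapidities we put
\begin{equation}\label{q}
q=\frac1{\wt r}-\frac1r\,,\qquad\text{so that}\qquad q'(s)=\frac{e^s}{2}\big(e^{2\sigma(s)}-e^{2\wt\sigma(s)}\big)\,.
\end{equation}
Hence $y\le_0\wt y$ means exactly that $\wt r\le r$ and $\wt\sigma\le\sigma$. For the delays themselves, this is the exponential ordering $\wt r\le_B r$ with the variable rate $B=(\ln r\wt r)'$. As in~\cite{nosv}, the change of unknown absorbs the variable coefficient.

When $r$ decreases, both sides of \eqref{threshold} decrease, so the effect on $\sigma$ is not evident. The following lemma decides it. It plays the role of the strict monotonicity condition (F3) in~\cite{nosv}.
\begin{lemma}\label{lem:key}
Let $s_0=\sigma(\theta_0)$, and assume that $[s_0,\theta_0]$ lies in the common range of rapidities. If $q>0$ and $q'\ge0$ on $[s_0,\theta_0]$, then $q'(\theta_0)>0$.
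\end{lemma}
\begin{proof}
Suppose that $q'(\theta_0)=0$, that is, $\wt\sigma(\theta_0)=s_0$. For $s\in(s_0,\theta_0]$ put
\[
\tau(s)=\wt T(s)-\wt T(s_0)\,,\qquad \eta=\frac1\tau-\frac1{\wt r}\,.
\]
Recall that $\wt r(s)=\wt T(s)-\wt T(\wt\sigma(s))$ and that $\wt\sigma$ is strictly increasing. Thus $\eta>0$ on $(s_0,\theta_0)$ and $\eta(\theta_0)=0$. Moreover, $\eta(s)\to\infty$ as $s\downarrow s_0$. Define a positive function $U$ by
\[
\frac1U=\eta+\frac1r=\frac1\tau-q\,.
\]
Then $U(s)\to0$ as $s\downarrow s_0$, and $U(\theta_0)=r(\theta_0)$. On $(s_0,\theta_0)$, the inequality $\wt r<r$ gives
\[
1<\frac{\wt r}{\tau}=1+\wt r\eta<1+r\eta=\frac rU\,.
\]
Using \eqref{TX}, \eqref{q}, $\wt\sigma\le\sigma$ and $e^s/2<\cosh s$, we obtain on this interval
\begin{align*}
\frac{U'}{U^2}=\frac{\tau'}{\tau^2}+q'
&=\Big(\frac{\wt r}{\tau}\Big)^2e^{2\wt\sigma}\cosh s+\frac{e^s}{2}\big(e^{2\sigma}-e^{2\wt\sigma}\big)\\
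&<\Big(\frac rU\Big)^2e^{2\wt\sigma}\cosh s+\Big(\frac rU\Big)^2\big(e^{2\sigma}-e^{2\wt\sigma}\big)\cosh s=\frac{R\cosh s}{U^2}\,.
\end{align*}
So $U'<R\cosh s$, and integration gives $r(\theta_0)<\int_{s_0}^{\theta_0}R\cosh s\,ds$. This contradicts \eqref{threshold}.
\end{proof}
We can now compare any two solutions, whatever their energies.
\begin{theorem}\label{th:comparison}
Assume that $\alpha<\wt\alpha$. Then $\beta<\wt\beta$, and the following hold on $(-\alpha,\beta)$.
\begin{itemize}
\item[\rm(i)] $q>0$ and $q'>0$. Hence $\wt r<r$, $\wt\sigma<\sigma$ and $\wt R<R$.
\item[\rm(ii)] $2(X-\wt X)\ge(1+\tanh\sigma)(r-\wt r)>0$.
\end{itemize}
\end{theorem}
\begin{proof}
Since $\wt\beta>0$, the point $-\alpha$ belongs to $(-\wt\alpha,\wt\beta)$, and the common range of rapidities is $I=(-\alpha,\min(\beta,\wt\beta))$. As $\theta\downarrow-\alpha$,
\[
q(\theta)\to\frac{1}{\wt r(-\alpha)}>0\,,\qquad \sigma(\theta)-\wt\sigma(\theta)\to-\alpha-\wt\sigma(-\alpha)>0\,.
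\]
Thus $q$ and $q'$ are positive near $-\alpha$. If $q'$ had a first zero $\theta_0\in I$, then $q>0$ and $q'\ge0$ on $(-\alpha,\theta_0]$, which contains $[\sigma(\theta_0),\theta_0]$. This is excluded by Lemma~\ref{lem:key}. So $q$ and $q'$ are positive on $I$. If $\wt\beta\le\beta$, then $q<1/\wt r\to0$ as $\theta\uparrow\wt\beta$, which is impossible for a positive increasing function. This proves $\beta<\wt\beta$ and (i).

For (ii), fix $\theta\in I$ and put $c=\tanh\sigma(\theta)$ and $k(s)=\sinh s-c\cosh s$. By \eqref{threshold} and \eqref{position},
\[
2X(\theta)-(1+c)\,r(\theta)=\int_{\sigma(\theta)}^\theta R\,k\,ds\,,\qquad
2\wt X(\theta)-(1+c)\,\wt r(\theta)=\int_{\wt\sigma(\theta)}^\theta \wt R\,k\,ds\,.
\]
The function $k$ is negative on $[\wt\sigma(\theta),\sigma(\theta))$. It is positive on $(\sigma(\theta),\theta]$, where $\wt R<R$. Hence the second integral is smaller than the first, and (ii) follows.
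\end{proof}
Since $q$ is positive and increasing, $q(\theta)$ bounds both the supremum and the total variation of $q$ over the past of $\theta$. This leads to the following estimates.
\begin{prop}\label{prop:lip}
For each $A>1$ there is a $C>0$ with the following property. If $1/A\le\alpha<\wt\alpha\le A$ and $\delta=\wt\alpha-\alpha$, then $C^{-1}\delta\le\wt\beta-\beta\le C\delta$, and on $(-\alpha,\beta)$,
\[
C^{-1}\delta\le q\le C\delta\,,\qquad 0<\sigma-\wt\sigma\le C\delta\,,\qquad C^{-1}r\,\wt r\,\delta\le X-\wt X\le Cr^2\delta\,.
\]
\end{prop}
\begin{proof}
All the rapidities lie in $(-A,3A)$, and all the constants below depend only on $A$. Since $r^2-\wt r^{\,2}=(r+\wt r)\,r\,\wt r\,q\le2r^3q$, relation \eqref{q} gives
\[
R-\wt R=r^2\big(e^{2\sigma}-e^{2\wt\sigma}\big)+(r^2-\wt r^{\,2})\,e^{2\wt\sigma}\le 2r^2e^{-s}q'+2r\,q\,R\,.
\]
We integrate, using Theorem~\ref{th:comparison}(i), Lemma~\ref{lem:apriori}(ii) and \eqref{threshold}:
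\begin{equation}\label{history}
\int_{\sigma(\theta)}^\theta(R-\wt R)\cosh s\,ds\le C\,r(\theta)^2q(\theta)\,.
\end{equation}

We claim that $\sigma-\wt\sigma\le Cq$. At a point $\theta$ where $r>2\wt r$ we have $q>1/(2\wt r)$, and then $\sigma-\wt\sigma<\theta-\wt\sigma\le M/\wt r\le2Mq$. At a point where $r\le2\wt r$, we subtract the relations \eqref{threshold} for the two solutions. With Lemma~\ref{lem:apriori}(ii) and \eqref{history}, this gives
\[
\frac{\wt r^{\,2}(\sigma-\wt\sigma)}{C}\le\int_{\wt\sigma}^{\sigma}\wt R\cosh s\,ds
=\wt r-r+\int_\sigma^\theta(R-\wt R)\cosh s\,ds\le Cr^2q\le4C\,\wt r^{\,2}q\,,
\]
which proves the claim.

By \eqref{q} and the claim, $0<q'\le Cq$ on an interval of length at most $4A$. Hence $q_0\le q\le e^{4AC}q_0$, where
\[
q_0=\frac{1}{\wt r(-\alpha)}=\frac12\int_{-\wt\alpha}^{-\alpha}\big(e^{-s}-e^{s+2\wt\sigma(s)}\big)\,ds\,.
\]
The integrand lies between $e^{1/A}-e^{-3/A}$ and $e^A$, so the bounds for $q$ and $\sigma-\wt\sigma$ follow. The lower bound for $X-\wt X$ comes from Theorem~\ref{th:comparison}(ii) and $r-\wt r=r\,\wt r\,q$. For the upper bound, \eqref{position} gives $2(X-\wt X)\le\int_\sigma^\theta(R-\wt R)\,e^s\,ds$, and we apply \eqref{history}.

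Finally, letting $\theta\uparrow\beta$ in the bounds for $q$, we get
\[
C^{-1}\delta\le\frac1{\wt r(\beta)}=\frac12\int_\beta^{\wt\beta}\big(e^{s+2\wt\sigma(s)}-e^{-s}\big)\,ds\le C\delta\,.
\]
The integrand is bounded, which gives the lower bound for $\wt\beta-\beta$. For $s\ge\beta$ we have $\wt\sigma(s)\ge\beta-M/\wt r(\beta)\ge\beta(1/A)-MC\delta$. If $MC\delta\le\beta(1/A)$, the integrand is therefore at least $2\sinh\beta(1/A)$, and the upper bound follows. For larger $\delta$ it follows from $\wt\beta<3A$.
\end{proof}
Combining this result with Lemma~\ref{lem:apriori}(i), we obtain a description of the scattering map.
\begin{coro}\label{coro:scattering}
The map $\alpha\mapsto\beta(\alpha)$ is an increasing, locally bi-Lipschitz homeomorphism of $(0,\infty)$ onto itself.
\end{coro}

\section{An application to the backwards two-body problem}\label{sec-back}
We begin with the solution of Driver's problem.
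\begin{theorem}\label{th:main}
For every $x_0>0$ and $v_0\in(-1,1)$, equation \eqref{driver} has exactly one solution on $(-\infty,0]$ with $x(0)=x_0$ and $\dot x(0)=v_0$. It extends in a unique way to an entire solution.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:global}, it suffices to consider entire solutions. Put $\theta_0=\artanh v_0$. A solution with incoming rapidity $\alpha$ reaches the velocity $v_0$ if and only if $-\alpha<\theta_0<\beta(\alpha)$, and then it does so exactly once. By Corollary~\ref{coro:scattering}, this condition means that $\alpha>\alpha_*(\theta_0)$, where $\alpha_*(\theta_0)=-\theta_0$ if $\theta_0\le0$ and $\alpha_*(\theta_0)=\beta^{-1}(\theta_0)$ if $\theta_0>0$. By Proposition~\ref{prop:incoming}, the solutions of the problem thus correspond bijectively to the roots of
\[
X_\alpha(\theta_0)=x_0\,,\qquad \alpha>\alpha_*(\theta_0)\,.
\]
The left-hand side is strictly decreasing in $\alpha$ by Theorem~\ref{th:comparison}, and continuous by Proposition~\ref{prop:lip}. It remains to find its limits.

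As $\alpha\downarrow\alpha_*(\theta_0)$, one endpoint of $(-\alpha,\beta(\alpha))$ tends to $\theta_0$. The function $1/r_\alpha$ tends to $0$ at both endpoints, and by \eqref{r} its derivative is bounded, uniformly for bounded~$\alpha$. Hence
\begin{equation}\label{far}
r_\alpha(\theta_0)\to\infty\qquad\text{as }\alpha\downarrow\alpha_*(\theta_0)\,,
\end{equation}
and $X_\alpha(\theta_0)\to\infty$ by Lemma~\ref{lem:apriori}(ii). On the other hand, \eqref{r} and $\sigma_\alpha(s)<s$ give
\begin{equation}\label{near}
\frac{2}{X_\alpha(\theta_0)}\ge\frac2{r_\alpha(\theta_0)}\ge e^\alpha-e^{-\theta_0}-\frac{e^{3\theta_0}}{3}\,,
\end{equation}
so $X_\alpha(\theta_0)\to0$ as $\alpha\to\infty$. Therefore there is exactly one root.
\end{proof}
Let $\Phi(x_0,v_0)$ be the value of the right-hand side of the differential equation \eqref{driver} at $t=0$, for the solution given by Theorem~\ref{th:main}. This instantaneous force replaces the retarded interaction exactly.
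\begin{theorem}\label{th:ode}
The function $\Phi\colon(0,\infty)\times(-1,1)\to(0,\infty)$ is locally Lipschitz, and strictly decreasing in its first variable. The entire solutions of \eqref{driver} are precisely the maximal solutions of
\begin{equation}\label{ode}
\ddot x=(1-\dot x^2)^{3/2}\,\Phi(x,\dot x)\,.
\end{equation}
In particular, on bounded time intervals they depend on $(x_0,v_0)$ in a locally Lipschitz way.
\end{theorem}
\begin{proof}
The set $\mathcal D=\{(\alpha,\theta)\mid \alpha>0,\ -\alpha<\theta<\beta(\alpha)\}$ is open. By the previous proof, $H(\alpha,\theta)=(X_\alpha(\theta),\tanh\theta)$ is a bijection of $\mathcal D$ onto $(0,\infty)\times(-1,1)$, and $\Phi(H(\alpha,\theta))=1/R_\alpha(\theta)$. Both $X_\alpha(\theta)$ and $R_\alpha(\theta)$ are strictly decreasing in $\alpha$, which gives the monotonicity of $\Phi$.

Let $K\subset\mathcal D$ be a compact rectangle. Since $r_\alpha(\theta)$ is monotone in $\alpha$ and continuous in $\theta$, it lies between two positive constants on $K$. The functions $X$, $r$ and $\sigma$ are then Lipschitz on $K$. This follows from Proposition~\ref{prop:lip} for the variable $\alpha$, and from \eqref{TX}, \eqref{r}, \eqref{sigmaprime} and Lemma~\ref{lem:apriori}(ii) for the variable $\theta$. For two points of $K$, Proposition~\ref{prop:lip} also gives
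\[
|\alpha-\wt\alpha|\le C\,|X_\alpha(\theta)-X_{\wt\alpha}(\theta)|\le C'\big(|X_\alpha(\theta)-X_{\wt\alpha}(\wt\theta)|+|\theta-\wt\theta|\big)\,.
\]
So $H$ is locally bi-Lipschitz, and it is a homeomorphism by invariance of domain. Hence $\Phi$ is locally Lipschitz.

Since \eqref{driver} is autonomous, each of its entire solutions satisfies \eqref{ode}. These solutions realise all initial data, and the initial value problem for \eqref{ode} has a unique solution. So \eqref{ode} has no other maximal solutions.
\end{proof}
As in the theory of special solutions, the entire solutions describe the long-term behaviour of all the others. By a \emph{forward solution} we mean a positive function $x\in C^1([t_0,\infty))\cap C^2([t_1,\infty))$ with $|\dot x|<1$, which satisfies \eqref{driver} for $t\ge t_1$, with $t-r(t)\ge t_0$.
\begin{coro}\label{coro:attraction}
For each forward solution $x$ there is exactly one entire solution $x^*$ of \eqref{driver} such that $x(t)-x^*(t)\to0$ as $t\to\infty$.
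\end{coro}
\begin{proof}
Relations \eqref{rapidity} and \eqref{energy} hold for $t\ge t_1$, and $\sigma\ge m:=\min_{[t_0,t_1]}\theta$. Thus $P+e^{\theta+2m}$ is nonincreasing, and $\dot x$ increases to a limit $V<1$. As in Proposition~\ref{prop:global}, $r(t)\to\infty$. Hence $x$ is unbounded and $V>0$.

Now $x(t)\sim Vt$, and the equation for the delay gives $r(t)\sim2Vt/(1+V)$. Then $\ddot x=O(t^{-2})$, so $\dot x=V+O(1/t)$ and $x=Vt+O(\ln t)$. Inserting this in \eqref{driver}, we get $r=2Vt/(1+V)+O(\ln t)$ and $\ddot x=\kappa\,t^{-2}+O(t^{-3}\ln t)$, where $\kappa=(1-V^2)^{5/2}/(4V^2)$. Two integrations yield
\[
x(t)=Vt-\kappa\ln t+c+o(1)
\]
for some $c\in\R$. Entire solutions have such an expansion too, so $x-x^*\to0$ if and only if $x^*$ has the same $V$ and $c$. By Corollary~\ref{coro:scattering} and Proposition~\ref{prop:incoming}, there is an entire solution with the given $V$, unique up to a translation in time. Replacing $t$ by $t+a$ changes $c$ into $c+Va$, so exactly one translate has the given $c$.
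\end{proof}
We now return to system \eqref{synge}. It is invariant under translations of time and of the coordinate $\xi$ of the line. It is also invariant under the Lorentz boosts $t\pm\xi\mapsto e^{\pm b}(t\pm\xi)$, $b\in\R$. Indeed, the speeds of an entire solution are bounded away from $1$, so the transformed trajectories are again graphs over $\R$. At corresponding events,
\begin{equation}\label{boost}
(\theta_1,\sigma_1,r_1)\mapsto(\theta_1+b,\,\sigma_1-b,\,e^br_1)\,,
\end{equation}
and the same holds for the second charge with $-b$ in place of $b$. So $R_i$ is unchanged, as is the proper acceleration $\dot\theta_i\cosh\theta_i$. The next result shows that, up to these symmetries, the family of Proposition~\ref{prop:incoming} contains every motion of the two charges.
\begin{prop}\label{prop:symmetric}
Every entire solution of \eqref{synge} is obtained by a boost and a translation from a solution of \eqref{driver} with incoming rapidity $\alpha=(\alpha_1+\alpha_2)/2$.
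\end{prop}
\begin{proof}
After a boost, we may assume that $\alpha_1=\alpha_2=\alpha>0$. Given $t$, put $t'=t-r_i(t)$ and $t''=t'-r_j(t')$. The equations for the delays give $t-t''=r_i(t)+r_j(t')$ and $x_i(t)-x_i(t'')=r_i(t)-r_j(t')$. With $a_i=\sigma_j(\sigma_i(\theta))$, their sum and difference become
\begin{equation}\label{double}
2r_i(\theta)=\int_{a_i}^\theta R_i\,e^s\,ds\,,\qquad 2r_j(\sigma_i(\theta))=\int_{a_i}^\theta R_i\,e^{-s}\,ds\,.
\end{equation}
Hence $r_j(\sigma_i(\theta))/r_i(\theta)$ is at most $e^{2\alpha}$, and tends to $e^{2\alpha}$ as $\theta\downarrow-\alpha$. By \eqref{r}, $(\theta+\alpha)\,r_i(\theta)$ has a positive limit which does not depend on $i$. Therefore $(\sigma_i(\theta)+\alpha)/(\theta+\alpha)\to e^{-2\alpha}<1$, and for small $\ep$ both $\sigma_1$ and $\sigma_2$ restrict to elements of $\mathcal S_\ep$. Let $D$ be their distance. The constants below depend only on $\alpha$.

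Fix $\theta\in I_\ep$, put $h=\theta+\alpha$, and assume without loss of generality that $a_2\le a_1$. By \eqref{sizes}, \eqref{relative} and the first identity in \eqref{double}, $\int_{a_1}^\theta|R_1-R_2|\,e^s\,ds\le CD/h$ and
\[
\int_{a_2}^{a_1}R_2\,e^s\,ds=2r_2(\theta)-2r_1(\theta)+\int_{a_1}^\theta(R_1-R_2)\,e^s\,ds\le\frac{CD}{h}\,.
\]
Since $e^{-s}\le e^{2\alpha}e^s$, the second identity in \eqref{double} then gives
\[
|r_1(\sigma_2(\theta))-r_2(\sigma_1(\theta))|\le\frac{CD}{h}\,.
\]
By \eqref{relative}, we also have $|r_2(\sigma_1(\theta))-r_1(\sigma_1(\theta))|\le CD\,r_2(\sigma_1(\theta))\le CD/h$. Thus the values of $r_1$ at $\sigma_1(\theta)$ and $\sigma_2(\theta)$ differ by at most $CD/h$. As $-r_1'\ge1/(Ch^2)$ on $(-\alpha,\theta]$, we conclude that $|\sigma_1(\theta)-\sigma_2(\theta)|\le ChD$. So $D\le C\ep D$, and $D=0$ for small~$\ep$.

It follows that $r_1=r_2$ and $R_1=R_2$ on $I_\ep$, and that $T_1-T_2$ and $X_1-X_2$ are constant there. The first constant vanishes, because $T_1(\theta)-T_2(\sigma_1(\theta))=r_1(\theta)=T_2(\theta)-T_1(\sigma_1(\theta))$. The second is removed by a translation of the line. The solution is then symmetric on a half-line, and hence on $\R$.
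\end{proof}
This allows us to treat data without symmetry. We prescribe the state of the first charge at one event, and the state of the second charge as seen from that event.
\begin{theorem}\label{th:light}
Let $\xi_0,\theta_0,\sigma_0\in\R$ and $r_0>0$. Then \eqref{synge} has an entire solution with
\[
x_1(0)=\xi_0\,,\quad \dot x_1(0)=\tanh\theta_0\,,\quad x_2(-r_0)=r_0-\xi_0\,,\quad \dot x_2(-r_0)=\tanh\sigma_0\,.
\]
It is unique among all entire solutions of \eqref{synge} whenever
\begin{equation}\label{approach}
e^{2(\theta_0+\sigma_0)}\le1+\frac{2e^{\theta_0}}{r_0}\,.
\end{equation}
In particular, it is unique for every $r_0$ if $\dot x_1(0)+\dot x_2(-r_0)\le0$.
\end{theorem}
\begin{proof}
The conditions say that $(x_1,\theta_1,\sigma_1,r_1)=(\xi_0,\theta_0,\sigma_0,r_0)$ at $t=0$. By \eqref{boost}, the quantities
\[
\psi=\theta_1+\sigma_1\,,\qquad W=1+\frac{2e^{\theta_1}}{r_1}=e^{\theta_1}P_1
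\]
are invariant under boosts. Let $\psi_0$ and $W_0>1$ be their values for the data, and let $\psi_\alpha(\theta)$ and $W_\alpha(\theta)$ be their values along the symmetric solutions. Suppose that
\begin{equation}\label{invariants}
\psi_\alpha(\theta)=\psi_0\,,\qquad W_\alpha(\theta)=W_0\,,\qquad(\alpha,\theta)\in\mathcal D\,.
\end{equation}
Then exactly one boost, namely $b=\theta_0-\theta$, followed by exactly one translation, carries the state at the rapidity $\theta$ to the given data. By Proposition~\ref{prop:symmetric}, every solution of the problem arises in this way. So it suffices to study \eqref{invariants}.

The function $\psi_\alpha$ increases strictly from $-2\alpha$ to $2\beta(\alpha)$, since $\theta-\sigma_\alpha(\theta)\to0$ at both ends by Lemma~\ref{lem:apriori}(ii). Hence, for $\alpha>\alpha_*(\psi_0/2)$, the first equation has a unique root $\theta(\alpha)$. It is continuous in $\alpha$, and $\sigma_\alpha(\theta(\alpha))<\psi_0/2<\theta(\alpha)$. As $\alpha\downarrow\alpha_*(\psi_0/2)$, Lemma~\ref{lem:apriori}(ii) and \eqref{far} give $r_\alpha(\theta(\alpha))\ge r_\alpha(\psi_0/2)/M\to\infty$, so $W_\alpha(\theta(\alpha))\to1$. On the other hand, by \eqref{r},
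\[
W_\alpha(\theta(\alpha))=e^{\theta(\alpha)}\Big(e^\alpha-\int_{-\alpha}^{\theta(\alpha)}e^{s+2\sigma_\alpha(s)}\,ds\Big)\ge e^{\alpha+\psi_0/2}-e^{2\psi_0},
\]
which tends to $\infty$ with $\alpha$. Therefore \eqref{invariants} has a solution.

Now assume \eqref{approach}, and let $(\alpha,\theta)$ and $(\wt\alpha,\wt\theta)$ be two solutions of \eqref{invariants} with $\alpha<\wt\alpha$. By Theorem~\ref{th:comparison}, $\psi_{\wt\alpha}(\theta)<\psi_0$ and $W_{\wt\alpha}(\theta)>W_0$. The first inequality implies that $\theta<\wt\theta$. By \eqref{energy},
\[
e^{-s}\,W_{\wt\alpha}'(s)=\wt P(s)-e^{s+2\wt\sigma(s)}\,.
\]
The right-hand side is decreasing in $s$, and at $s=\wt\theta$ it equals $e^{-\wt\theta}(W_0-e^{2\psi_0})\ge0$. Hence $W_{\wt\alpha}$ is nondecreasing on $[\theta,\wt\theta]$, and $W_0=W_{\wt\alpha}(\wt\theta)\ge W_{\wt\alpha}(\theta)>W_0$, a contradiction. Thus $\alpha$ is unique, and so is $\theta=\theta(\alpha)$.
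\end{proof}
\begin{remarks}
\textbf{1.} Theorem~\ref{th:main} covers motions which are far from any small delay regime. In fact, $\sigma_\alpha(0)\to-\infty$ as $\alpha\to\infty$, so that within one delay interval a charge passes from almost the speed of light to rest. Otherwise, by monotonicity, $\sigma_\alpha(0)$ would stay bounded. Then \eqref{near} would give $R_\alpha=O(e^{-2\alpha})$ on $[\sigma_\alpha(0),0]$, and \eqref{threshold} would give $r_\alpha(0)=O(e^{-2\alpha})$. This contradicts the bound $r_\alpha\ge2e^{-\alpha}$, which follows from \eqref{r}.

\textbf{2.} As in Driver's formulation, the uniqueness in Theorem~\ref{th:main} is among symmetric motions. By Proposition~\ref{prop:symmetric}, these are all the motions of the two charges, seen from their centre-of-mass frame. We make no uniqueness claim for \eqref{synge} with simultaneous data in an unspecified frame. We do not know whether condition \eqref{approach} can be dropped. Finally, the equality of the masses is essential for \eqref{threshold}, and our comparison argument does not cover unequal masses.
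\end{remarks}

\end{document}
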